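\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title{An elementary proof of Leininger's theorem\\ on equivalent curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}

Let $S$ be a closed orientable surface of genus $g>1$. A closed curve on $S$ is not determined, even up to homotopy, by its lengths in all hyperbolic metrics. Using trace identities of Horowitz \cite{H}, Randol \cite{Ran} found arbitrarily large families of curves that no such metric tells apart. Leininger \cite{L} compared this with three other ways in which two curves can look alike.

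Throughout, a \emph{curve} is a free homotopy class of essential closed curves, and $\ell_m(\gamma)$ is the infimum of the lengths of representatives of $\gamma$ in a metric $m$.

\begin{definition}
For curves $\gamma$ and $\gamma'$ we write
\begin{itemize}
\item $\gamma\equiv_{tr}\gamma'$ if $(\tr\rho(\gamma))^2=(\tr\rho(\gamma'))^2$ for all $\rho:\pi_1(S)\to SL_2(\C)$;
\item $\gamma\equiv_{h}\gamma'$ if $\ell_X(\gamma)=\ell_X(\gamma')$ for all hyperbolic metrics $X$;
\item $\gamma\equiv_{bf}\gamma'$ if $\ell_Q(\gamma)=\ell_Q(\gamma')$ for all branched flat metrics $Q$, that is, all metrics induced by holomorphic quadratic differentials;
\item $\gamma\equiv_{si}\gamma'$ if $i(\alpha,\gamma)=i(\alpha,\gamma')$ for all simple curves $\alpha$.
\end{itemize}
\end{definition}

Our purpose is to give a short proof of his main result.

\begin{theorem}[Leininger]\label{main}
Any two curves on $S$ satisfy
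\[
\gamma\equiv_{tr}\gamma'\ \Leftrightarrow\ \gamma\equiv_{h}\gamma'\ \Rightarrow\ \gamma\equiv_{si}\gamma'\ \Leftrightarrow\ \gamma\equiv_{bf}\gamma'.
\]
The middle implication cannot be reversed, even when both curves fill $S$.
\end{theorem}

We obtain the last assertion in a stronger form. In every genus there are arbitrarily many primitive filling curves which are simple intersection equivalent and have pairwise different lengths in \emph{every} hyperbolic metric.

The proof in \cite{L} draws on the irreducibility of $\Hom(\pi_1(S),SL_2(\C))$ \cite{RBC}, the stability of quasi-Fuchsian groups, measured laminations and foliations, geodesic currents, and Thurston's compactification. Its counterexample is built in genus two from a pair of pants in a double cover. Later work offers two shortcuts. Duchin, Leininger and Rafi \cite[\S2]{DLR} express flat length as an average of intersection numbers with measured foliations. One then reaches simple curves through Thurston's density and continuity theorems. Kapovich, Levitt, Schupp and Shpilrain \cite[Theorem E(3)]{KLSS} use actions on $\R$-trees to show that, for conjugate $c$ and $h$, the curves $c^ph^q$ with $p,q\ge1$ and $p+q$ fixed are simple intersection equivalent. They also observe that such words need not have equal traces.

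We borrow the average from the first of these papers and the curves from the second, but we use none of the theories just listed. Our tools are $2\times2$ matrices, Euclidean triangles, and the classical facts recalled in Section~\ref{background}.

The sections are arranged as follows. In Section~\ref{traces} we solve the equation $[A,B]=C$ by a polynomial formula, which carries trace identities from hyperbolic structures to all representations. In Section~\ref{flat} we perturb a flat metric until its vertices are rational, so that length becomes an average of intersection numbers with simple closed curves. In Section~\ref{twists} we read intersection numbers from the growth of a trace under Dehn twisting. In Section~\ref{examples} this formula and one matrix product give the counterexamples. Section~\ref{end} comments on a related question.

\section{Background}\label{background}

\subsection{Hyperbolic and branched flat metrics}\label{metrics}

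We use one symbol for a curve and for an element of $\pi_1(S)$ representing it. A hyperbolic metric $X$ has a faithful holonomy representation into $PSL_2(\R)$. If a real matrix $M$ of positive determinant represents the holonomy of $\gamma$, then
\begin{equation}\label{length}
(\tr M)^2/\det M=4\cosh^2(\ell_X(\gamma)/2).
\end{equation}
Two axes of elements of $\pi_1(S)$ that share an endpoint are equal, and whether two axes cross does not depend on $X$ (see \cite{Bu,FM}). Every holonomy lifts to $SL_2(\R)$ \cite{CS}. The holonomies of hyperbolic metrics on $S$ form an open subset of $\Hom(\pi_1(S),PSL_2(\R))$ \cite{W}.

A \emph{branched flat metric} is a Euclidean cone metric with cone angles in $\{3\pi,4\pi,\dots\}$ and rotational holonomy in $\{\pm1\}$. It has a triangulation by Euclidean triangles with every cone point a vertex \cite{MS}. For both kinds of metric, any two points of the universal cover are joined by exactly one local geodesic. Closed geodesics are essential and shortest in their classes, and every curve is represented by one \cite{BH}.

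\subsection{Intersection numbers and filling curves}\label{crossings}

For a simple curve $\alpha$, the number $i(\alpha,\gamma)$ is the least number of times that a representative of $\gamma$ meets a fixed embedded representative of $\alpha$. We include a proof of the following familiar fact.

\begin{lemma}\label{minimal}
In a hyperbolic or branched flat metric, let $\alpha$ be a simple closed geodesic through no cone point. A closed geodesic $\gamma$ that does not run along $\alpha$ meets it exactly $i(\alpha,\gamma)$ times.
\end{lemma}

\begin{proof}
Suppose that $\gamma$ meets $\alpha$ exactly $k$ times. Each lift of $\alpha$ separates the universal cover, and a lift of $\gamma$ meets it at most once, transversely. So for a generic point $x$ on the lift of $\gamma$, there are $kn$ lifts of $\alpha$ separating $x$ from $\gamma^nx$. A representative that meets $\alpha$ exactly $k'$ times gives a path from $x$ to $\gamma^nx$ which meets the lifts $k'n+O(1)$ times. Hence $k\le k'$.
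\end{proof}

In particular, $i(\alpha,\gamma^m)=m\,i(\alpha,\gamma)$ for $m\ge1$.

A curve \emph{fills} if none of its representatives misses an essential closed curve. An open set that contains an essential closed curve contains an essential simple one, as one sees by splitting at double points. So $\gamma$ fills exactly when $i(\alpha,\gamma)>0$ for all simple $\alpha$.

It is classical that filling curves exist in every genus. For instance, transitivity of the geodesic flow and the closing lemma \cite{KH} give hyperbolic closed geodesics that are $\epsilon$-dense in the unit tangent bundle, and for small $\epsilon$ these cross every geodesic.

\section{Traces and hyperbolic lengths}\label{traces}

\begin{proposition}\label{trh}
For any two curves, $\gamma\equiv_{tr}\gamma'\Leftrightarrow\gamma\equiv_h\gamma'$.
\end{proposition}

The forward implication follows from \eqref{length} by lifting the holonomy. For the converse we solve $[A,B]=ABA^{-1}B^{-1}=C$, first for $B$ and then for $A$. This order of elimination goes back to \cite{RBC}. For $2\times2$ matrices both steps are linear, and the answer can be written down.

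\begin{lemma}\label{solve}
Work with $2\times 2$ matrices over $\R$ or over $\C$. Let $\det C=1$ and put $\varphi(Y)=\tr((C-I)Y)$. For any $E,N,M$, the matrices
\[
B=\varphi(N)E-\varphi(E)N,\qquad A=CBM+MB-(\tr B)M
\]
satisfy $AB=CBA$. If $C\ne I$, every invertible solution of $[A,B]=C$ has this form.
\end{lemma}

\begin{proof}
Since $\varphi(B)=0$, the matrices $B$ and $CB$ have the same trace and the same determinant. Applying Cayley--Hamilton to each gives
\[
AB=CBMB-(\det B)M=CBA.
\]

Now let $[A_0,B_0]=C\ne I$. Then $B_0$ is not scalar, and it is conjugate to $CB_0$, so $\varphi(B_0)=0$. Taking $E=B_0$ and any $N$ with $\varphi(N)=1$ gives $B=B_0$. The traceless matrix $D=B-\frac12(\tr B)I$ is nonzero, so there is a traceless $Y$ with $\tr(DY)=1$. Traceless $2\times 2$ matrices satisfy $DY+YD=\tr(DY)I$. Taking $M=A_0Y$ and using $CBA_0=A_0B$, we get $A=A_0(DY+YD)=A_0$.
\end{proof}

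\begin{proof}[Proof of Proposition \ref{trh}]
Suppose that $\gamma\equiv_h\gamma'$. A representation $\rho:\pi_1(S)\to GL_2(\C)$ is a tuple of invertible matrices with $[A_1,B_1]\cdots[A_g,B_g]=I$. We must show that
\[
F(\rho)=\frac{(\tr\rho(\gamma))^2}{\det\rho(\gamma)}-\frac{(\tr\rho(\gamma'))^2}{\det\rho(\gamma')}
\]
vanishes on $R=\Hom(\pi_1(S),SL_2(\C))$.

Given a tuple of matrices $P=(E,N,M,A_2,B_2,\dots,A_g,B_g)$, define $A_1,B_1$ by Lemma~\ref{solve} with $C=([A_2,B_2]\cdots[A_g,B_g])^{-1}$. Wherever all the $A_j,B_j$ are invertible, this gives a representation $\rho_P$, and $F(\rho_P)$ is a rational function of the entries of $P$ with no poles there.

A lifted holonomy is faithful, so by the lemma it equals $\rho_{P_0}$ for some real $P_0$. For real $P$ near $P_0$, the projection of $\rho_P$ to $PSL_2(\R)$ is still a holonomy, and so $F(\rho_P)=0$ by \eqref{length}. A rational function that vanishes on a nonempty open set of real points is zero. By the lemma again, $F(\rho)=0$ whenever $[A_1,B_1]\neq I$. Permuting the handles cyclically, $F(\rho)=0$ whenever some $[A_j,B_j]\ne I$.

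It remains to see that such representations are Zariski dense in $R$. The set $R$ is cut out of $SL_2(\C)^{2g}$ by three equations, since three entries of the relator determine the fourth. Each of its irreducible components therefore has dimension at least $6g-3$ \cite[\S I.6]{Sh}. Commuting pairs in $SL_2(\C)$ form a set of dimension $4$, because every element other than $\pm I$ has a one-dimensional centralizer. So the locus where all $[A_j,B_j]=I$ has dimension $4g<6g-3$, and it contains no component of $R$.
\end{proof}

\section{Flat lengths and simple intersections}\label{flat}

\begin{proposition}\label{bfsi}
For any two curves, $\gamma\equiv_{bf}\gamma'\Leftrightarrow\gamma\equiv_{si}\gamma'$.
\end{proposition}

The two implications are Lemmas \ref{cylinder} and \ref{average}.

\subsection{A long cylinder}

Here we follow the idea of \cite{L}. The two-sided estimate appears in \cite[\S3]{Ban}.

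\begin{lemma}\label{cylinder}
If $\gamma\equiv_{bf}\gamma'$, then $\gamma\equiv_{si}\gamma'$.
\end{lemma}

\begin{proof}
Cut $S$ along a simple curve $\alpha$ and cap off the boundary. This leaves one or two closed surfaces of positive genus. Realize each as a regular Euclidean polygon with opposite sides glued by translations. Open two disjoint horizontal slits of length $\epsilon$ away from the vertices, one in each surface if there are two. Join the slits, respecting orientations, by a Euclidean cylinder of circumference $2\epsilon$ and height $t$.

The ends of the slits acquire cone angle $3\pi$, and the horizontal line field extends over the cylinder. We thus obtain branched flat metrics $Q_t$ on $S$ which agree outside a cylinder with core $\alpha$.

Let $k=i(\alpha,\gamma)$. Every representative of $\gamma$ meets each horizontal circle of the cylinder at least $k$ times, so its length is at least $kt$. Some representative meets the cylinder in just $k$ vertical segments, and its length is $kt$ plus a constant. Hence $\ell_{Q_t}(\gamma)/t\to i(\alpha,\gamma)$ as $t\to\infty$, and likewise for $\gamma'$.
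\end{proof}

\subsection{Integer vertices}

The next proof combines the well-known density of square-tiled surfaces with the average over directions from \cite{DLR}.

\begin{lemma}\label{average}
If $\gamma\equiv_{si}\gamma'$, then $\gamma\equiv_{bf}\gamma'$.
\end{lemma}

\begin{proof}
Triangulate a branched flat metric $Q$, and place the triangles in $\R^2$ so that all gluing maps have the form $z\mapsto\pm z+z_0$. The requirement that glued edge vectors agree, up to these fixed signs, is a homogeneous linear system with integer coefficients in the coordinates of the vertices. Its rational solutions are dense among its real ones.

A solution close to the given one defines another branched flat metric, because the angle at a vertex is a multiple of $\pi$ that varies continuously. The map that is affine on each triangle is bi-Lipschitz with constant close to $1$, so lengths of curves change continuously. It therefore suffices to treat rational solutions. After scaling, all vertices and all the vectors $z_0$ lie in $\Z^2$.

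For nonzero $w\in\Z^2$, the formula
\[
f(z)=\dist(\langle w,z\rangle,\Z)
\]
is invariant under the gluing maps. It defines a function $f:S\to[0,\frac12]$ that vanishes at the vertices. For $0<s<\frac12$ the level set $f^{-1}(s)$ is compact, avoids the vertices, and is locally a straight line. So it is a finite disjoint union of simple closed geodesics.

Cut a geodesic representative of $\gamma$ into straight segments, each lying in a triangle, with vectors $v_1,\dots,v_r$. The total variation of $f$ along it is $\sum_j|\langle w,v_j\rangle|$. The total variation is also the integral over $s$ of the number of times the geodesic meets $f^{-1}(s)$. Lemma~\ref{minimal} computes this number for all but finitely many $s$, so
\[
\sum_j|\langle w,v_j\rangle|=\int_0^{1/2}\ \sum_{\alpha\subset f^{-1}(s)} i(\alpha,\gamma)\,ds,
\]
where $\alpha$ runs over the components of the level set. The right side is the same for $\gamma'$. If $v'_j$ are the vectors of $\gamma'$, it follows that
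\[
\sum_j|\langle w,v_j\rangle|=\sum_j|\langle w,v'_j\rangle|
\]
for all $w\in\Z^2$, and hence, by homogeneity and continuity, for all $w\in\R^2$. Integrating over the unit circle gives $4\ell_Q(\gamma)=4\ell_Q(\gamma')$.
\end{proof}

\section{Dehn twists}\label{twists}

The following estimate is well known, particularly for simple $\gamma$ (compare \cite[\S3]{MP}). It has a short proof by traces that covers all curves.

\begin{lemma}\label{twist}
Let $X$ be a hyperbolic metric, let $T$ be the Dehn twist about a simple curve $\alpha$, and let $X_n=(T^n)^*X$. For every curve $\gamma$,
\[
\ell_{X_n}(\gamma)=n\,i(\alpha,\gamma)\,\ell_X(\alpha)+O(1)\qquad(n\to\infty).
\]
\end{lemma}

\begin{proof}
We have $\ell_{X_n}(\gamma)=\ell_X(T^n\gamma)$. Put $k=i(\alpha,\gamma)$. If $k=0$, then $T$ fixes $\gamma$. Otherwise the geodesic $\alpha$ cuts the geodesic $\gamma$ into $k$ arcs. Slide their ends along $\alpha$ to a base point, obtaining loops $w_1,\dots,w_k$, and let $a$ be the loop around $\alpha$. Twisting inserts $n$ turns around $\alpha$ at each crossing, so $T^n\gamma$ is represented by
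\[
a^{\epsilon_1n}w_1\,a^{\epsilon_2n}w_2\cdots a^{\epsilon_kn}w_k,
\]
with signs $\epsilon_j=\pm1$ independent of $n$.

Represent these loops by matrices in $SL_2(\R)$, with $a=\diag(\lambda,\lambda^{-1})$ and $\lambda=e^{\ell_X(\alpha)/2}$. The $j$th arc lifts to a geodesic segment that leaves the axis of $a$ and ends on the image of that axis under $w_j$. These two axes are distinct, so they share no endpoint. Thus $w_j$ sends neither $0$ nor $\infty$ into $\{0,\infty\}$, which means that none of its entries is zero.

Now expand the trace of the product. Exactly one term takes $\lambda^n$ from every diagonal factor. Its coefficient is a product of entries of the $w_j$, and so is nonzero. Every other term is $O(\lambda^{(k-2)n})$. By \eqref{length}, $\ell_X(T^n\gamma)=2kn\log\lambda+O(1)$.
\end{proof}

Dividing by $n\,\ell_X(\alpha)$ and letting $n\to\infty$ gives the middle implication of the theorem.

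\begin{corollary}\label{hsi}
If $\gamma\equiv_h\gamma'$, then $\gamma\equiv_{si}\gamma'$.\qed
\end{corollary}

\section{Counterexamples}\label{examples}

Fix a filling curve $c$. It is not a power of a simple curve, so its hyperbolic geodesic crosses itself. Choose a conjugate $h=bcb^{-1}$ whose axis crosses that of $c$. We consider the curves $c^ph^q$ of \cite{KLSS}. Kabiraj \cite{Kab} used the same crossing configuration for the opposite purpose of producing filling curves of equal length.

\begin{lemma}\label{powers}
Let $p,q\ge1$.
\begin{enumerate}
\item In every hyperbolic metric, and for fixed $p+q$, the length of $c^ph^q$ is strictly increasing in $|p-q|$.
\item For every simple curve $\alpha$,
\[
i(\alpha,c^ph^q)=(p+q-2)\,i(\alpha,c)+i(\alpha,ch).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Given a hyperbolic metric $X$, represent $c$ by $\diag(e^l,e^{-l})$, where $l=\ell_X(c)/2$, and represent $b$ by $(b_{ij})\in SL_2(\R)$. Put $u=b_{11}b_{22}$ and $v=-b_{12}b_{21}$, so that $u+v=1$. The axes cross, so the fixed points $b_{11}/b_{21}$ and $b_{12}/b_{22}$ of $h$ have opposite signs. Thus $uv>0$, and therefore $u,v>0$. Multiplying out the trace of $c^pbc^qb^{-1}$ gives
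\begin{equation}\label{cosine}
\cosh\bigl(\ell_X(c^ph^q)/2\bigr)=u\cosh((p+q)l)+v\cosh((p-q)l).
\end{equation}
The right side exceeds $1$, so these curves are essential. Since $v>0$, part 1 follows.

For part 2, let $\sigma$ be the length of a shortest closed geodesic of $X$, and put $\delta=\cosh(\sigma/2)-1>0$. The case $p=q=1$ of \eqref{cosine} gives $u\cosh 2l+v\ge1+\delta$, so $u\cosh2l\ge\delta$. Since $|p-q|+2\le p+q$, we get
\[
v\cosh((p-q)l)\le\delta^{-1}u\cosh(2l)\cosh((p-q)l)\le\delta^{-1}u\cosh((p+q)l).
\]
The right side of \eqref{cosine} therefore lies between its first term and $1+\delta^{-1}$ times that term. Taking logarithms,
\[
\ell_X(c^ph^q)=2\log u+(p+q)\,\ell_X(c)+O(1),
\]
where the bound on the error depends only on $\sigma$. Subtracting the case $p=q=1$ yields
\[
\ell_X(c^ph^q)=(p+q-2)\,\ell_X(c)+\ell_X(ch)+O(1).
\]
Apply this to the metrics $X_n$ of Lemma~\ref{twist}. They are all isometric, so the error is bounded independently of $n$. Divide by $n\,\ell_X(\alpha)$ and let $n\to\infty$.
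\end{proof}

In particular, $c^3h$ and $c^2h^2$ both fill, they are simple intersection equivalent, and their lengths differ in every hyperbolic metric. A counting argument provides primitive examples as well.

\begin{proposition}\label{many}
There are arbitrarily large families of primitive filling curves on $S$ which are simple intersection equivalent and have pairwise different lengths in every hyperbolic metric.
\end{proposition}

\begin{proof}
For $N\ge2$, the curves $\gamma_q=c^{2N-q}h^q$ with $1\le q\le N$ have all these properties except possibly primitivity. Write $\gamma_q=\eta_q^{m_q}$ with $\eta_q$ primitive, and fix a simple curve $\alpha$. Each $m_q$ divides the positive integer
\[
K=(2N-2)\,i(\alpha,c)+i(\alpha,ch)=O(N),
\]
which has at most $2\sqrt K$ divisors. So at least $N/(2\sqrt K)$ of the exponents coincide, and this number tends to infinity with $N$. The corresponding curves $\eta_q$ form the required family.
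\end{proof}

Theorem~\ref{main} now follows from Propositions \ref{trh}, \ref{bfsi} and \ref{many} and Corollary~\ref{hsi}.

\section{A related question}\label{end}

In the last section of \cite{L}, Leininger asks whether $\gamma\equiv_h\gamma'$ follows if $f(\gamma)\equiv_{si}f(\gamma')$ for every continuous map $f$ from $S$ to an orientable surface. When the targets are taken to be closed, the pair $c^3h$, $c^2h^2$ shows that it does not. The images of $c$ and $h$ are always conjugate. On a sphere or a torus the two image curves are therefore homotopic, and in higher genus the theorem of \cite{KLSS} quoted in the introduction applies to them. This is a direct consequence of their work, and it plays no part in our proof. We do not address the problem of describing hyperbolic equivalence topologically.

\begin{thebibliography}{KLSS}

\bibitem[Ban]{Ban} A. Bankovic, \emph{Horowitz--Randol pairs of curves in $q$-differential metrics}, arXiv:1210.0518.

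\bibitem[BH]{BH} M. Bridson and A. Haefliger, \emph{Metric spaces of non-positive curvature}, Springer, 1999.

\bibitem[Bu]{Bu} P. Buser, \emph{Geometry and spectra of compact Riemann surfaces}, Birkh\"auser, 1992.

\bibitem[CS]{CS} M. Culler and P. Shalen, \emph{Varieties of group representations and splittings of $3$-manifolds}, Ann. of Math. 117 (1983), 109--146.

\bibitem[DLR]{DLR} M. Duchin, C. J. Leininger and K. Rafi, \emph{Length spectra and degeneration of flat metrics}, Invent. Math. 182 (2010), 231--277.

\bibitem[FM]{FM} B. Farb and D. Margalit, \emph{A primer on mapping class groups}, Princeton University Press, 2012.

\bibitem[H]{H} R. Horowitz, \emph{Characters of free groups represented in the two-dimensional special linear group}, Comm. Pure Appl. Math. 25 (1972), 635--649.

\bibitem[Kab]{Kab} A. Kabiraj, \emph{Goldman bracket and length equivalent filling curves}, arXiv:1511.06563.

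\bibitem[KH]{KH} A. Katok and B. Hasselblatt, \emph{Introduction to the modern theory of dynamical systems}, Cambridge University Press, 1995.

\bibitem[KLSS]{KLSS} I. Kapovich, G. Levitt, P. Schupp and V. Shpilrain, \emph{Translation equivalence in free groups}, Trans. Amer. Math. Soc. 359 (2007), 1527--1546.

\bibitem[L]{L} C. J. Leininger, \emph{Equivalent curves in surfaces}, Geom. Dedicata 102 (2003), 151--177; arXiv:math/0302280.

\bibitem[MP]{MP} G. McShane and H. Parlier, \emph{Multiplicities of simple closed geodesics and hypersurfaces in Teichm\"uller space}, arXiv:math/0701835.

\bibitem[MS]{MS} H. Masur and J. Smillie, \emph{Hausdorff dimension of sets of nonergodic measured foliations}, Ann. of Math. 134 (1991), 455--543.

\bibitem[Ran]{Ran} B. Randol, \emph{The length spectrum of a Riemann surface is always of unbounded multiplicity}, Proc. Amer. Math. Soc. 78 (1980), 455--456.

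\bibitem[RBC]{RBC} A. S. Rapinchuk, V. V. Benyash-Krivetz and V. I. Chernousov, \emph{Representation varieties of the fundamental groups of compact orientable surfaces}, Israel J. Math. 93 (1996), 29--71.

\bibitem[Sh]{Sh} I. R. Shafarevich, \emph{Basic algebraic geometry 1}, Springer, 1994.

\bibitem[W]{W} A. Weil, \emph{On discrete subgroups of Lie groups}, Ann. of Math. 72 (1960), 369--384.

\end{thebibliography}

\end{document}
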